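# A short proof of the stable expansion for the evolving beta coalescent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kersting, Schweinsberg and Wakolbinger showed that additive functionals of the Beta$(2-\alpha,\alpha)$ $n$-coalescent, $1<\alpha<2$, equal a deterministic term minus a stable integral, up to an error $o_P(n^{1/\alpha})$. Their limit theorems for the evolving coalescent follow from this expansion. We give a short, self-contained proof for the same functions and the same coupling. It consists of four substitutions, each controlled by a moment bound at fixed $n$. It also improves the error to $O(n^\zeta)$ in $L^1$, with an explicit $\zeta<1/\alpha$.

## 1. Setting and results

### The model

Fix $1<\alpha<2$ and put
$$\gamma=\frac1{\alpha-1},\qquad A=\alpha\Gamma(\alpha),\qquad a=\frac\gamma A,\qquad \kappa=\frac1{\Gamma(\alpha)\Gamma(2-\alpha)},\qquad m(r)=\Big(\frac A{r+A}\Big)^{\gamma}.$$
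On $(0,\infty)$ define the measures
$$\nu_*(dp)=\kappa p^{-1-\alpha}dp,\qquad \nu(dp)=(1-p)^{\alpha-1}1_{\{p<1\}}\nu_*(dp),\qquad \nu_0=\nu_*-\nu .$$
Then $p^2\nu(dp)$ is the Beta$(2-\alpha,\alpha)$ law. Since $0\le 1-(1-p)^{\alpha-1}\le p$ on $(0,1)$, we have
$$\int p^2\,\nu(dp)=1,\qquad \nu_0\ge0,\qquad \int p\,\nu_0(dp)<\infty. \tag{1}$$
These are the only properties of the beta density that we use.

We follow the construction in [KSW]. A population with labels $1,\dots,n$ is driven by a Poisson process $\Upsilon$ on $\mathbb R\times(0,1)\times[0,1]^n$ with intensity $dt\,\nu(dp)\,du$. At a point $(t,p,u)$, the individuals $i$ with $u_i<p$ are marked. The marked individual with the smallest $u_i$ replaces all other marked individuals by its children. The genealogical trees $\mathcal T_n(t)$ of the populations at times $t\in\mathbb R$ form the *evolving beta coalescent*.

For $t\ge0$, let $N_t$ be the number of ancestors at time $-t$ of the population at time $0$, taken right-continuous. Let $T$ be the time at which $N$ reaches $1$, and let $n=X_0>\dots>X_{\tau_n}=1$ be the states it visits. Write $\mathcal L_n(t)$ for the total branch length of $\mathcal T_n(t)$, so that $\mathcal L_n(0)=\int_0^TN_t\,dt$.

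Drop the coordinates $u$ from $\Upsilon$ and add an independent Poisson process $\Upsilon_0$ of intensity $dt\,\nu_0(dp)$. The result $\Upsilon'$ has intensity $dt\,\nu_*(dp)$. Send each point $(-t,p)$ of $\Upsilon'$ with $t\ge0$ to
$$(x,y)=\big(m(n^{\alpha-1}t),\ n^{1-1/\alpha}m(n^{\alpha-1}t)\,p\big). \tag{2}$$
The image is a Poisson process on $(0,1]\times(0,\infty)$ with intensity $\frac{\alpha(\alpha-1)}{\Gamma(2-\alpha)}\,y^{-1-\alpha}dx\,dy$. Let $M_n(B)$ be the compensated sum of $y$ over its points with $x\in B$. This is the $\alpha$-stable random measure of [KSW], and its law does not depend on $n$.

### What was known

Let $\mathscr F$ be the class of differentiable $f:(0,1]\to\mathbb R$ with $|f'(x)|\le cx^{-\zeta-1}$ for some $c>0$ and $0<\zeta<1/\alpha$. The main theorem of Kersting, Schweinsberg and Wakolbinger [KSW, Theorem 2] states that for $f\in\mathscr F$,
$$\gamma\sum_{k<\tau_n}f(X_k/n)=n\int_0^1f(x)\,dx-n^{1/\alpha}\int f\,dM_n+o_P(n^{1/\alpha}). \tag{3}$$

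Their proof uses a reduction to monotone $f$, seven lemmas and a proposition. It truncates the jumps of $(X_k)$, computes the compensator of the small jumps, and matches the large jumps with Poisson points in both directions. It also imports three results:

- estimates for the jump distribution of $(X_k)$, from [K];
- the law of large numbers for $\tau_n$, as in [DDS, GY];
- the almost sure small-time asymptotics of the coalescent started from infinitely many blocks, from [BBS].

The survey [KW] describes the same approach, and I know of no other proof of (3).

Some special cases and related results have other proofs. The stable limit law of $\tau_n$ was obtained in [DDS, GY], and a simpler proof by Wasserstein comparison with a renewal process is in [GIMM]. The limit law of $\mathcal L_n(0)$ is due to Kersting [K]. These results concern a single tree and do not provide the coupling in (3). For the coalescent started from infinity, Limic and Talarczyk [LT] found the small-time fluctuations of the number of blocks; see also [LM].

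### What is new

Throughout, fix $\zeta$ with
$$\max\{1/2,\ 2-\alpha\}<\zeta<1/\alpha. \tag{4}$$
This interval is nonempty, because $\alpha<2$ and $\alpha(2-\alpha)<1$. Constants $C$, and those implied by $O(\cdot)$ in Sections 2 and 3, depend only on $\alpha$ and $\zeta$.

**Theorem 1.** *Let $n\ge2$, and let $f:(0,1]\to\mathbb R$ be differentiable with $|f(x)|\le x^{-\zeta}$ and $|f'(x)|\le x^{-\zeta-1}$. Let $F_n$ be either of the functionals*
$$\gamma\sum_{k<\tau_n}f(X_k/n),\qquad\quad a\int_0^Tf(N_t/n)\,N_t^\alpha\,dt .$$
*Then*
$$E\,\Big|F_n-n\int_0^1f(x)\,dx+n^{1/\alpha}\int f\,dM_n\Big|\le Cn^\zeta .$$

Every $f\in\mathscr F$ is a constant multiple of such a function: increase its exponent until (4) holds, and integrate the bound on $f'$. So Theorem 1 contains (3) in full.

The limit theorems for the evolving coalescent, [KSW, Corollaries 3 and 5, and Theorem 1], follow directly. Let $\mathcal J_{n,s}(f)$ be the quantity
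$$n^{-1/\alpha}\Big(\gamma\sum_{k<\tau_n}f(X_k/n)-n\int_0^1f(x)\,dx\Big)$$
evaluated on the tree $\mathcal T_n(n^{1-\alpha}s)$. Let $(L_r)_{r\in\mathbb R}$ be a mean zero stable Lévy process with Lévy measure $\nu_*$.

**Corollary 2.** *(a) The family $\mathcal J_{n,s}(f)$, indexed by $s\in\mathbb R$ and $f\in\mathscr F$, converges in finite-dimensional distributions to*
$$-\int_{-\infty}^s f(m(s-r))\,m(s-r)\,dL_r .$$

*(b) If $\alpha<(1+\sqrt5)/2$, then the processes*
$$n^{\alpha-1-1/\alpha}\Big(\mathcal L_n(n^{1-\alpha}s)-\frac{\alpha(\alpha-1)\Gamma(\alpha)}{2-\alpha}\,n^{2-\alpha}\Big),\qquad s\in\mathbb R,$$
*converge in finite-dimensional distributions to $-\int_{-\infty}^sg(s-r)\,dL_r$, where $g(r)=(\alpha-1)A^\gamma(r+A)^{-(2-\alpha)\gamma}$.*

In [KSW], the integral $-\int_{-\infty}^sg(s-r)\,dL_r$ is written $\int_0^\infty g(r)\,dL_{s-r}$.

The new contributions are the proof and the $L^1$ error bound. In continuous time, the fluctuation of $F_n$ is already a compensated integral against the Poisson process that defines $M_n$. It is therefore enough to compare integrands, and no jumps have to be matched. None of the three imported results is needed. We use only finite Markov chains and the first and second moment formulas for Poisson integrals.

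Several ingredients have precedents. The Riemann sum in Step 1, and the device of bounding a sum over visited states by a sum over all states, appear in [KSW]. Writing the block count as an integral against a marked Poisson measure, and comparing it with a stable integral, is the method of [LT]. Lemma 4 is a finite-$n$ analogue of estimates in [BBL, LT] and uses the same monotonicity of the drift. Lemma 5 is a weak form of an inequality of Giné and Marcus [GM]. All of these ingredients are proved below.

## 2. Three lemmas

In Sections 2 and 3, time runs backwards. Let $\Pi$, $\Pi_0$ and $\Pi_*$ consist of the points of $\Upsilon$, $\Upsilon_0$ and $\Upsilon'$ at negative times, with the sign of time changed. We use the filtration generated by $\Pi$ and $\Pi_0$. A tilde denotes compensation.

For any of these Poisson measures $\Xi$, with intensity $\xi$, and a predictable integrand $G$, we use the standard formulas [IW, Section II.3]
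$$E\!\int\! |G|\,d\Xi=E\!\int\! |G|\,d\xi,\qquad E\Big|\!\int\! G\,d\tilde\Xi\Big|\le2E\!\int\!|G|\,d\xi,\qquad E\Big(\!\int\! G\,d\tilde\Xi\Big)^2=E\!\int\! G^2d\xi. \tag{5}$$
The compensated integral exists if either of the last two right-hand sides is finite, and it extends linearly to sums of such integrands.

Let $K(t,p,u)$ be the number of labels $i$ with $u_i<p$ among the $N_{t-}$ ancestral lines present just before $t$. Put $Y=(K-1)^+$. Then $Y$ is predictable, and $N$ decreases by $Y$ at each point of $\Pi$. Under $du$, and when $N_{t-}=b$, the variable $K$ is binomial$(b,p)$. Write $P_{b,p}$ and $E_{b,p}$ for this law and its expectation, and set
$$\lambda_b=\int P_{b,p}(Y>0)\,\nu(dp),\qquad \mu_b=\int E_{b,p}Y\,\nu(dp),\qquad \sigma_b=\int E_{b,p}Y^2\,\nu(dp).$$
Thus $\lambda_b$ is the jump rate of the Markov chain $N$ in state $b$.

**Lemma 3 (rates).** *For $b\ge1$,*
$$\gamma\lambda_b=ab^\alpha+O(b),\qquad \mu_b=ab^\alpha+O(b),\qquad \sigma_b\le b^2,\qquad \int E_{b,p}(Y-bp)^2\,\nu(dp)\le Cb^\alpha .$$

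*Proof.* Let $h(k)$ be $1_{\{k\ge2\}}$ or $(k-1)^+$. Let $\bar h(x)$ be its mean under the Poisson$(x)$ law, which is $1-e^{-x}-xe^{-x}$ or $x-1+e^{-x}$, respectively.

A Bernoulli$(p)$ and a Poisson$(p)$ variable can be coupled at $L^1$ distance at most $p^2$. Indeed, both dominate a Bernoulli$(1-e^{-p})$ variable, and the means differ from its mean by at most $p^2/2$. Since $h$ is $1$-Lipschitz, it follows that $|E_{b,p}h(K)-\bar h(bp)|\le bp^2$. Also $0\le\bar h(bp)\le bp$. So (1) gives
$$\int E_{b,p}h(K)\,\nu(dp)=\int\bar h(bp)\,\nu_*(dp)+O(b)=\kappa b^\alpha\int_0^\infty\bar h(x)x^{-1-\alpha}dx+O(b).$$
Integrating by parts, the last integral is $\Gamma(2-\alpha)/\alpha$ in the first case and $\gamma\Gamma(2-\alpha)/\alpha$ in the second. This proves the first two claims.

Next, $Y^2\le K(K-1)$ gives $E_{b,p}Y^2\le(bp)^2$. Hence $\sigma_b\le b^2$ and $E_{b,p}(Y-bp)^2\le2(bp)^2$. Since $Y=K-1_{\{K\ge1\}}$, we also have
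$$E_{b,p}(Y-bp)^2\le2\operatorname{Var}K+2P_{b,p}(K\ge1)\le4bp.$$
Finally, $\int\min\{bp,(bp)^2\}\,\nu_*(dp)=Cb^\alpha$ by scaling. ∎

For $b\ge2$ we have $\lambda_b>0$, so Lemma 3 gives $\lambda_b\ge b^\alpha/C$. The chain $N$ visits each state $b\ge2$ at most once, and a visit has mean duration $1/\lambda_b$. Therefore, for any $h\ge0$,
$$E\int_0^Th(N_t)\,dt\le C\sum_{b=2}^nh(b)\,b^{-\alpha}. \tag{6}$$
In particular, since $\zeta>2-\alpha$ and $\zeta>1/2$,
$$E\int_0^TN_t^{1-\zeta}dt\le C,\qquad\quad E\int_0^TN_t^{\alpha-2\zeta}dt\le C. \tag{7}$$

The deterministic counterpart of $N$ is
$$v_t=n\,m(n^{\alpha-1}t)=(n^{1-\alpha}+t/A)^{-\gamma}.$$
It satisfies $v_0=n$, $v_t'=-av_t^\alpha$ and $v_t\le(A/t)^\gamma$.

**Lemma 4 (law of large numbers).** *For $0\le t\le1$, we have $E(N_t/v_t-1)^2\le Ct$.*

*Proof.* Put $R=N_t/v_t$ and $w(t)=E(R-1)^2$. The forward equation for the finite chain $N$ gives
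$$w'(t)=E\Big[2aR(R-1)v_t^{\alpha-1}-2(R-1)\frac{\mu_{N_t}}{v_t}+\frac{\sigma_{N_t}}{v_t^2}\Big].$$
By Lemma 3, the expression in brackets is at most
$$2aR(R-1)\big(v_t^{\alpha-1}-N_t^{\alpha-1}\big)+CR|R-1|+R^2 .$$
The first term is nonpositive, because $R-1$ has the sign of $N_t-v_t$. Hence $w'\le C(1+w)$. Since $w(0)=0$, we get $w(t)\le e^{Ct}-1$. ∎

For a predictable process $H$, write
$$\int H\,dS=\int H_t\,p\,d\tilde\Pi_*=\int H_t\,p\,d\tilde\Pi+\int H_t\,p\,d\tilde\Pi_0 .$$
This is the integral over $(0,\infty)$ against the mean zero stable process $S$ whose jumps are the points of $\Pi_*$.

**Lemma 5 (stable integrals).** *If $\delta=\big(E\int_0^\infty|H_t|^\alpha dt\big)^{1/\alpha}$ is finite, then $\int H\,dS$ exists and $E|\int H\,dS|\le C\delta$.*

*Proof.* We may assume $\delta>0$. Split the integrand $H_tp$ according to whether $|H_t|p\le\delta$ or $|H_t|p>\delta$. By (5), the first part contributes a term with second moment $\frac\kappa{2-\alpha}\delta^{2-\alpha}\delta^\alpha$. The second contributes a term with absolute mean at most $\frac{2\kappa}{\alpha-1}\delta^{1-\alpha}\delta^\alpha$. ∎

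In terms of $v$, the map (2) reads $(x,y)=(v_t/n,\ n^{-1/\alpha}v_tp)$. It carries points to points and intensity to intensity, so
$$n^{1/\alpha}\int f\,dM_n=\int f(v_t/n)\,v_t\,dS_t. \tag{8}$$
For simple $f$, this is the definition of $M_n$. It extends to $f\in L^\alpha(0,1]$ by Lemma 5, because $\int_0^\infty|f(v_t/n)v_t|^\alpha dt=\frac na\int_0^1|f(x)|^\alpha dx$.

## 3. Proof of Theorem 1

For $0<z\le n$, put $\phi(z)=n^{-\zeta}f(z/n)$ and $\psi(z)=z\phi(z)$. Then
$$|\phi(z)|\le z^{-\zeta},\qquad|\phi'(z)|\le z^{-\zeta-1},\qquad|\psi(z)|\le z^{1-\zeta},\qquad|\psi'(z)|\le2z^{-\zeta}.$$
Write $U\approx V$ if $E|U-V|\le C$. After dividing by $n^\zeta$ and using (8), the theorem states that
$$\gamma\sum_{k<\tau_n}\phi(X_k)\ \approx\ a\int_0^T\phi(N_t)N_t^\alpha\,dt\ \approx\ \int_0^n\phi(z)\,dz-\int\psi(v_t)\,dS_t. \tag{9}$$

**Step 1: replace the integral by a Riemann sum.** Let $0\le y<b\le n$. For $z\le b$ we have $z-b+y\le yz/b$. Since $z^{-\zeta}$ is decreasing,
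$$\Big|y\phi(b)-\int_{b-y}^b\phi(z)\,dz\Big|=\Big|\int_{b-y}^b(z-b+y)\phi'(z)\,dz\Big|\le\frac yb\int_{b-y}^bz^{-\zeta}dz\le\frac{y^2}{b^2}\int_0^bz^{-\zeta}dz=\frac{y^2b^{-1-\zeta}}{1-\zeta}.$$
Apply this at each jump of $N$, with $b=N_{t-}$ and $y=Y$. The intervals $(b-y,b]$ partition $(1,n]$, and $\int_0^1|\phi|\le C$. By (5), Lemma 3 and (7), the expected sum of the errors is at most
$$CE\int_0^TN_t^{-1-\zeta}\sigma_{N_t}\,dt\le CE\int_0^TN_t^{1-\zeta}dt\le C.$$
Therefore
$$\int_0^n\phi(z)\,dz\ \approx\ \int\phi(N_{t-})Y\,d\Pi\ =\ \int_0^T\phi(N_t)\mu_{N_t}\,dt+\int\phi(N_{t-})Y\,d\tilde\Pi. \tag{10}$$

**Step 2: replace the drift by the functional.** By Lemma 3 and the first bound in (7),
$$\int_0^T\phi(N_t)\mu_{N_t}\,dt\ \approx\ a\int_0^T\phi(N_t)N_t^\alpha\,dt\ \approx\ \gamma\int_0^T\phi(N_t)\lambda_{N_t}\,dt .$$
Moreover,
$$\sum_{k<\tau_n}\phi(X_k)-\int_0^T\phi(N_t)\lambda_{N_t}\,dt=\int\phi(N_{t-})1_{\{Y>0\}}\,d\tilde\Pi .$$
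By (5) and (7), this has second moment
$$E\int_0^T\phi(N_t)^2\lambda_{N_t}\,dt\le CE\int_0^TN_t^{\alpha-2\zeta}dt\le C.$$
So both functionals in (9) are $\approx\int_0^T\phi(N_t)\mu_{N_t}\,dt$. In view of (10), it remains to prove
$$\int\phi(N_{t-})Y\,d\tilde\Pi\ \approx\ \int\psi(v_t)\,dS_t. \tag{11}$$

**Step 3: replace $Y$ by $N_{t-}p$.** Put $H_t=\psi(N_{t-})1_{\{t\le T\}}$, which is predictable. Since $Y=0$ for $t>T$,
$$\int\phi(N_{t-})Y\,d\tilde\Pi-\int H\,dS=\int\phi(N_{t-})(Y-N_{t-}p)1_{\{t\le T\}}\,d\tilde\Pi-\int H_t\,p\,d\tilde\Pi_0 .$$
By (5) and Lemma 3, the first term on the right has second moment at most $CE\int_0^TN_t^{\alpha-2\zeta}dt$. By (5) and (1), the second has absolute mean at most $CE\int_0^TN_t^{1-\zeta}dt$. So (7) gives
$$\int\phi(N_{t-})Y\,d\tilde\Pi\ \approx\ \int H\,dS .$$

**Step 4: replace $N$ by $v$.** Put $D_t=H_t-\psi(v_t)$. By Lemma 5 and Step 3, (11) follows once we show that $E\int_0^\infty|D_t|^\alpha dt\le C$.

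Let $\beta=\alpha\gamma(1-\zeta)$. Then $v_t^{\alpha(1-\zeta)}\le Ct^{-\beta}$, and the condition $2-\alpha<\zeta<1/\alpha$ says exactly that $1<\beta<\alpha$.

First let $t\le1$. We use $|\psi(1)|\le1$, the bound on $\psi'$, and the inequality $|x^{1-\zeta}-1|\le|x-1|$ for $x>0$. They give
$$|D_t|\le1+C\big|N_{t-}^{1-\zeta}-v_t^{1-\zeta}\big|\le1+Cv_t^{1-\zeta}\,\big|N_{t-}/v_t-1\big| .$$
By Lemma 4 and Jensen's inequality, $E|D_t|^\alpha\le C(1+t^{\alpha/2-\beta})$. This is integrable on $(0,1]$, because $\alpha/2-\beta>-\alpha/2>-1$.

For $t>1$ we use
$$|D_t|^\alpha\le C\big(N_{t-}^\alpha1_{\{t\le T\}}+t^{-\beta}\big).$$
The function $t^{-\beta}$ is integrable on $(1,\infty)$. The Markov property at time $1$, the bound (6) with $h(b)=b^\alpha$, and Lemma 4 give
$$E\int_1^\infty N_{t-}^\alpha1_{\{t\le T\}}\,dt\le C\,EN_1\le Cv_1\le C .$$
This proves (11), and hence Theorem 1. ∎

## 4. Proof of Corollary 2

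Let $L^n$ be the two-sided mean zero stable process that jumps by $n^{1-1/\alpha}p$ at time $n^{\alpha-1}t$, for each point $(t,p)$ of $\Upsilon'$. This rescaling preserves the intensity $dt\,\nu_*(dp)$, so $L^n$ has the law of $L$ for every $n$. Put
$$I_{n,s}(f)=\int_{-\infty}^sf(m(s-r))\,m(s-r)\,dL^n_r .$$
The substitution $r=-n^{\alpha-1}t$ in (8) gives $\int f\,dM_n=I_{n,0}(f)$.

(a) Given $f\in\mathscr F$, choose $\zeta$ as in (4) so that Theorem 1 applies to a nonzero multiple of $f$. The law of $(\Upsilon,\Upsilon_0)$ is invariant under time shifts. Hence, for every $s$,
$$E\,|\mathcal J_{n,s}(f)+I_{n,s}(f)|\le C_f\,n^{\zeta-1/\alpha}\longrightarrow0 .$$
The joint law of the variables $-I_{n,s}(f)$ does not depend on $n$ and is that of the stated limit. This proves (a).

(b) Take $f(x)=x^{1-\alpha}/a$. It lies in $\mathscr F$ when $\alpha-1<1/\alpha$, that is, when $\alpha<(1+\sqrt5)/2$. For this $f$,
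$$a\int_0^Tf(N_t/n)N_t^\alpha\,dt=n^{\alpha-1}\mathcal L_n(0),\qquad\int_0^1f(x)\,dx=\frac{\alpha(\alpha-1)\Gamma(\alpha)}{2-\alpha},\qquad f(m(r))\,m(r)=g(r).$$
Now argue as in (a), using the second functional in Theorem 1. ∎

**Remark.** For $3/2<\alpha<(1+\sqrt5)/2$, the choice $\zeta=\alpha-1$ satisfies (4). Theorem 1 and (8) then show that the centred total length is within bounded $L^1$ distance of a stable variable, with no normalisation:
$$\sup_{n\ge2}\,E\,\Big|\mathcal L_n(0)-\frac{n^{2-\alpha}}{a(2-\alpha)}+\frac1a\int v_t^{2-\alpha}\,dS_t\Big|<\infty .$$
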